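\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\sD}{\mathsf D}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\tF}{\widetilde F}
\newcommand{\tT}{\widetilde T}
\newcommand{\tk}{\widetilde\kappa}
\newcommand{\bn}{\mathbf n}
\newcommand{\bj}{\mathbf j}
\newcommand{\bp}{\mathbf p}
\newcommand{\ii}{\mathrm i}
\newcommand{\av}[1]{\langle #1\rangle}
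\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Non-uniqueness and dissipation for SMCF]{Non-uniqueness and dissipation of area in H\"older spaces for the skew mean curvature flow in $\R^{d+2}$: $d\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $d\ge2$ and $\beta<1/8$, every smooth closed oriented codimension-two submanifold of $\R^{d+2}$ is the initial datum of infinitely many $C^{1,\beta}$ weak solutions of the skew mean curvature flow. These solutions remain embedded and arbitrarily close to the smooth solution, but they do not conserve area, which is the Hamiltonian of the flow. Arbitrarily near every smooth datum there is also a $C^{1,\beta}$ datum with one solution of constant area and infinitely many solutions that dissipate area. In the opposite direction, embedded $C^{1,\beta}$ weak solutions conserve area when $\beta>1/2$. The construction is a convex integration scheme built on quasi-periodic waves that obey the Schr\"odinger dispersion relation. Their resonant errors are removed by small stresses that exchange action between the waves, and their mean errors are controlled through the balance laws of linear and angular momentum.
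\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed connected oriented manifold of dimension $d$, and let $F:[0,t_*]\times\Sigma\to\R^{d+2}$ be a family of immersions. Write $g$ for the induced metric and $\mathbf H$ for the mean curvature vector. Let $J$ be the quarter turn of the normal plane for which $\det(u,Ju,\pa_1F,\dots,\pa_dF)>0$ for nonzero normal vectors $u$. The \emph{skew mean curvature flow} (SMCF) is
\begin{equation}\label{smcf}
(\pa_tF)^\perp=J\mathbf H .
\end{equation}
For $d=1$ this is the binormal flow of a vortex filament. For $d\ge2$ it models vortex membranes in superfluids \cite{Je} and in ideal fluids \cite{Sh,Kh}. It is a quasilinear Schr\"odinger equation whose Hamiltonian is the area $A(F)$.

This paper concerns two questions about rough solutions of \eqref{smcf}. Are they determined by their initial data, and do they conserve area? We show that for $d\ge2$ both answers are negative in a class of embedded submanifolds with H\"older continuous tangent planes.

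\subsection{Weak solutions and scaling}

For a smooth $d$-form $\omega$ on $\R^{d+2}$, let $X$ be the divergence-free vector field defined by $d\omega=\det(X,\,\cdot\,)$. Along a smooth solution, the derivative of $\int F^*\omega$ is the integral of $X\cdot\mathbf H$ over the submanifold. The first variation formula then gives the weak formulation of Jerrard \cite{Je}; see also \cite{JS}.

\begin{definition}
A family of immersions $F\in C([0,t_*];C^1(\Sigma;\R^{d+2}))$ is a \emph{weak solution} of SMCF if, for every $\omega$,
\begin{equation}\label{weak}
\frac{d}{dt}\int_\Sigma F^*\omega=-\int_\Sigma g^{ij}\,\pa_iF\cdot\pa_j(X\circ F)\,d\mathrm{vol}_g .
\end{equation}
\end{definition}

This notion does not depend on a parametrization or a gauge, and for smooth $F$ it is equivalent to \eqref{smcf}. The scaling $F\mapsto c^{-1}F(c^2t,cx)$ preserves $\|dF\|_{L^\infty}$. Thus $C^1$ is a critical space for $F$, as is $\dot B^{d/2+1}_{2,1}$, and $C^{1,\beta}$ lies above scaling for every $\beta>0$.

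\subsection{Known results}

Smooth closed data have a unique local smooth solution, by Song--Sun \cite{SS} and Song \cite{So}. Huang and Tataru \cite{HT,HT2} developed a local theory at low Sobolev regularity. Huang, Li and Tataru \cite{HLT} obtained global solutions near a plane for $d\ge4$. Lai, Shao, Zhang and Zhou \cite{LSZZ}, whose paper is our starting point, proved global existence and uniqueness near a plane in the critical Besov space for $d\ge5$. This was extended to $d\ge3$ in \cite{SZZ}.

For $d=2$, Zhang and Zhou \cite{ZZ} proved almost critical a priori bounds. Shao, Zhang and Zhou \cite{SZZ2} then found the Sobolev threshold for the uniqueness of limits of smooth solutions near a plane. Below it they construct special rough data with several limits. They do not treat distributional solutions, and in their setting smooth data have only one limit.

For curves, Jerrard and Smets \cite{JS} proved global existence of generalized solutions, and weak--strong uniqueness under a length inequality. They describe non-uniqueness and loss of length caused by collisions, and they show that limits of oscillating curves can move at a modified speed. This last effect is one of our ingredients. We know of no earlier example of non-uniqueness from smooth data, or of a change of area, among embedded $C^1$ solutions of \eqref{weak}.

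Our results are modeled on two theories. One is that of $C^{1,\beta}$ isometric embeddings \cite{Na,Ka,CDS}. The other is that of Onsager's conjecture for the Euler equations \cite{CET,DS,Is,BDSV}. Convex integration has recently been applied to semilinear dispersive equations in one dimension \cite{GMPR,Pe}, in classes of singular solutions. Here all nonlinear terms are continuous functions.

\subsection{The formulation with a tension}

Fix a volume form $dx$ on $\Sigma$ and a finite atlas in which $dx=dx^1\wedge\dots\wedge dx^d$. Write $d\mathrm{vol}_g=\sqrt g\,dx$ and $G(dF)=\sqrt g\,g^{-1}$. For a symmetric tensor $T=(T^{ij})$, which we call a \emph{tension}, set
\begin{equation}\label{E}
\cE(F,T)=\pa_i(T^{ij}\pa_jF)-\mathcal B(F),\qquad
V\cdot\mathcal B(F)=\det(V,\pa_tF,\pa_1F,\dots,\pa_dF).
\end{equation}
Then $\cE(F,G(dF))=\sqrt g\,(\mathbf H+J(\pa_tF)^\perp)$. For any smooth pair $(F,T)$,
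\begin{equation}\label{weakT}
\frac d{dt}\int F^*\omega+\int T^{ij}\pa_iF\cdot\pa_j(X\circ F)\,dx=-\int X(F)\cdot\cE(F,T)\,dx .
\end{equation}
We shall construct $F_q$, $T_q$ and scalar functions $\kappa_q(t)$ such that $F_q$ converges in $C^{1,\beta}$, while $\cE(F_q,T_q)$ and $T_q-\kappa_qG(dF_q)$ tend to zero uniformly. A change of time then removes the factor $\lim\kappa_q$.

\subsection{Structural features used in the proof}

A helical wave with wave vector $N\xi$ and amplitude $a/N$ lowers the mean tension by $|a|^2\xi\otimes\xi$. As in \cite{Na,DS}, a sum of such waves can therefore replace a tension defect. However, the waves must oscillate in time at frequency about $N^2|\xi|^2$, so they travel with speed of order $N$, whereas their amplitudes must follow a defect that is nearly at rest. This leaves a resonant error. There is also a mean error in the normal direction, which is not a tension. Three facts allow us to remove both.

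First, a small divergence-free tension that oscillates with the difference of two phases transfers action from one wave to the other. The only obstruction is the conservation of total action. This mechanism needs non-parallel wave vectors, hence $d\ge2$.

Second, a tension that oscillates with a single phase produces a mean bending moment on the corrugated submanifold. After averaging, the submanifold can thus carry normal loads, like an elastic shell.

Third, the averaged balance laws of the Euclidean group reduce all mean errors, and the action obstruction, to finitely many moments of the waves. Each of these moments can be adjusted locally.

The averaging of balance laws is in the spirit of Whitham \cite{Wh}. The use of repeated corrections at one frequency goes back to K\"all\'en \cite{Ka}.

\subsection{Main results}

\begin{theorem}\label{thm1}
Let $d\ge2$, $0<\beta<1/8$ and $\varepsilon>0$, and let $\bar F$ be a smooth solution of \eqref{smcf} on $[0,t_*]\times\Sigma$. There are weak solutions $F^{(m)}\in C([0,t_*];C^{1,\beta})$, $m=0,1,2,\dots$, such that:
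\begin{enumerate}
\item[(i)] $F^{(m)}(0)=\bar F(0)$ and $\sup_t\|F^{(m)}(t)-\bar F(t)\|_{C^{1,\beta}}\le\varepsilon$;
\item[(ii)] all $F^{(m)}$ coincide on $[0,t_*/3]$, and their area at time $t_*/3$ exceeds $A(\bar F)$;
\item[(iii)] on $[t_*/3,t_*]$ the area of $F^{(0)}$ is constant, and that of each $F^{(m)}$ is nonincreasing;
\item[(iv)] for $m\ge1$ the area of $F^{(m)}$ is strictly decreasing on $[2t_*/3,t_*]$, and the numbers $A(F^{(m)}(t_*))$, $m\ge0$, are pairwise distinct.
\end{enumerate}
\end{theorem}

No smallness or symmetry is assumed. If $\bar F$ consists of embeddings and $\varepsilon$ is small, so do the $F^{(m)}$. By (iv) the solutions differ as submanifolds, and not only by a reparametrization.

\begin{corollary}\label{cor1}
Let $d\ge2$ and $0<\beta<1/8$, and let $F_{\rm in}:\Sigma\to\R^{d+2}$ be a smooth immersion. On some time interval, $F_{\rm in}$ has infinitely many $C^{1,\beta}$ weak solutions. Moreover, every $C^{1,\beta}$ neighborhood of $F_{\rm in}$ contains a datum that has infinitely many $C^{1,\beta}$ weak solutions with nonincreasing area, one of which has constant area.
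\end{corollary}

Thus the energy inequality does not select a solution in this class. The next result shows that some restriction on $\beta$ is necessary.

\begin{theorem}\label{thm2}
Let $d\ge1$, and let $F$ be a weak solution that consists of embeddings. If $F\in L^4(0,t_*;C^{1,\beta})$ with $\beta>1/2$, then $A(F(t))$ is constant.
\end{theorem}

\begin{remark}
For $d\ge2$, the threshold for conservation of area therefore lies in $[1/8,1/2]$. We do not determine it. We also do not treat decaying perturbations of a plane, and we do not claim that our solutions are limits of smooth solutions. In particular, there is no conflict with the uniqueness statements of \cite{LSZZ,SZZ,SZZ2}.
\end{remark}

Theorem \ref{thm1} is proved by induction. By scaling we take $t_*=1$. Fix $\gamma\in(0,1/100)$ so small that $\alpha>\beta$, where
\[
b=2+7\gamma,\qquad\alpha=\frac1{2b^2},\qquad K=\lceil15/\gamma\rceil .
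\]
For $t\in(0,1]$, a large constant $\Lambda$ and a positive function $h\in C^\infty([0,1])$, put
\[
N_q(t)=(\Lambda/t)^{b^q},\qquad\ep_q=N_q^{-\alpha},\qquad\mathcal A(t)=A(\bar F)+h\ep_1^2 .
\]
Let $\pa^{(l)}$ denote any coordinate derivative of parabolic order $l$, where $\pa_t$ counts twice. The inductive assumptions on a smooth triple $(F_q,T_q,\kappa_q)$ on $(0,1]\times\Sigma$ are $\kappa_q=\kappa_q(t)\ge1$ and
\begin{align}
|F_q-\bar F|+|dF_q-d\bar F|+|\kappa_q-1|&\le\ep_0-\ep_q,\label{A1}\\
|\pa^{(l+1)}F_q|+|\pa^{(l)}T_q|+|\pa^{(l)}\kappa_q|&\le N_q^{(1+\gamma)l}\quad(1\le l\le2K+2),\label{A2}\\
|T_q-\kappa_qG(dF_q)|+|\mathcal A-A(F_q)-h\ep_{q+1}^2|&\le\ep_{q+1}^2N_q^{-\gamma},\label{A3}\\
|\cE(F_q,T_q)|&\le N_{q+1}^{-3}.\label{A4}
\end{align}
For large $\Lambda$ they hold at $q=0$ with $(F_0,T_0,\kappa_0)=(\bar F,G(d\bar F),1)$.

\begin{proposition}\label{prop}
Let $h$ range in a bounded subset of $C^\infty([0,1])$ with a positive lower bound. If $\Lambda$ is large enough, independently of $q$ and $h$, then a triple satisfying \eqref{A1}--\eqref{A4} at stage $q$ yields one at stage $q+1$, with
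\begin{equation}\label{incr}
\|F_{q+1}(t)-F_q(t)\|_{C^{1,\beta}}\lesssim N_{q+1}^{\beta-\alpha},\qquad0\le\kappa_{q+1}-\kappa_q\lesssim\ep_{q+1}^2 .
\end{equation}
The new triple at time $t$ depends only on the old triple and on $h$ at times up to $t+N_q(t)^{-1}$.
\end{proposition}

Sections \ref{sec2}--\ref{sec5} construct the new triple, and Section \ref{sec6} completes the proofs. Theorem \ref{thm2} is independent of this construction and is proved in the Appendix.

\section{Preliminaries}\label{sec2}

\subsection{Notations}

Fix $q$ and write
\[
n=N_q,\quad N=N_{q+1},\quad\ep=\ep_{q+1},\quad\mu=n^{1+3\gamma},\quad\lambda=n^{-\gamma},\quad\delta_0=\mu/N .
\]
The choice of exponents gives
\begin{equation}\label{rel}
\mu^2/N=\lambda,\qquad\ep\le\lambda,\qquad\ep^5\le\delta_0=n^{-1-4\gamma}\le\ep^3,\qquad\ep_{q+2}^2=n^{-1}\le\lambda\ep^2 .
\end{equation}
Constants may depend on $d$, $\gamma$, $\bar F$ and the bounds for $h$, but not on $q$ or $\Lambda$. Since $n\ge\Lambda$, any positive power of $n$ absorbs such a constant. Since $b^q/t\le n$, every fixed power $m$ of $n$ satisfies $|\pa_t^lm|\lesssim_lmn^l$. For such a weight we write
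\[
f\in\cS(m)\quad\text{if}\quad|\pa^{(l)}f|\le C_l\,m\,\mu^l\ \text{ for all }l\ge0 .
\]
Weights multiply under products. A space derivative costs $\mu$ and a time derivative costs $\mu^2$. We write $f=f'+\cS(m)$ if $f-f'\in\cS(m)$.

Repeated coordinate indices are summed, and $\dv Y=\pa_iY^i$. Using the Laplacian of a fixed metric with volume form $dx$, we can write any $f\in\cS(m)$ with zero spatial mean as $\dv Y$, where $Y=\nabla\Delta^{-1}f\in\cS(m)$.

\subsection{Mollification}

\begin{lemma}\label{lem-moll}
There are $\tF$, $\tT$ and $\tk=\tk(t)$ that differ from $F_q$, $T_q$ and $\kappa_q$ by at most $N^{-5}$, together with their derivatives $\pa^{(l)}$ for $l\le2$, and that satisfy
\begin{gather}
\tF,\ d\tF,\ \tT,\ \tk\in\cS(1),\qquad\pa_t\tF,\ \pa_x^2\tF\in\cS(\lambda\mu),\label{moll1}\\
\cE(\tF,\tT)\in\cS(N^{-3}),\qquad\tT-\tk G(d\tF),\ \ \mathcal A-A(\tF)-h\ep^2\in\cS(\lambda\ep^2).\label{moll2}
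\end{gather}
\end{lemma}

\begin{proof}
Put $\ell=n^{-1-2\gamma}=(\lambda\mu)^{-1}$. After a fixed partition of unity, replace $f$ in each chart by $\iint f(t-\ell(t)^2s,x-\ell(t)x')\varphi(s,x')\,ds\,dx'$. Here $\varphi$ is a test function supported in $s>0$, with integral one and with vanishing moments of orders $1,\dots,K-1$. The function $\kappa_q$ is mollified in time only.

By Taylor's formula and \eqref{A2}, the differences and their derivatives of parabolic order at most two are $O(n^{3-\gamma K})=O(n^{-12})$. Differentiating the kernel gives $|\pa^{(l+1)}\tF|+|\pa^{(l)}\tT|+|\pa^{(l)}\tk|\lesssim_l\ell^{-l}$ for all $l\ge0$. This implies \eqref{moll1}.

Let $f$ be one of the quantities in \eqref{moll2}, and let $m$ be its asserted weight. Then $|f|\lesssim m$ by \eqref{A3} and \eqref{A4}, and $|\pa^{(l)}f|\lesssim_l\ell^{-l-1}$ for all $l$. On parabolic boxes of size $\ell$, interpolate between the first bound and the second one at a sufficiently high order. We obtain $|\pa^{(l)}f|\lesssim_lmn^\gamma\ell^{-l}\le m\mu^l$ for $l\ge1$.
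\end{proof}

From now on $g$, $J$, $\top$ and $\perp$ refer to $\tF$, and $\tF_i=\pa_i\tF$. We extend $J$ by zero on tangent vectors and put $[u,v]=Ju\cdot v$. We regard the normal plane as a Hermitian line with $\ii=J$. Thus $[u,v]=\operatorname{Im}(\bar uv)$ for normal vectors.

\subsection{Cells and wave vectors}

For linearly independent $\eta_k,\eta_{k'}\in\R^d$, let $v_{kk'}$ be the vector in their span with $v_{kk'}\cdot\eta_k=v_{kk'}\cdot\eta_{k'}=1$.

\begin{lemma}\label{lem-geo}
Let $d\ge2$. There are $L$ and a closed ball $\mathcal U\subset(\R^d)^L$ such that every $\eta\in\mathcal U$ has the following properties.
\begin{enumerate}
\item[(a)] The $\eta_k$ are pairwise independent, and the symmetric matrices that annihilate some $\eta_k$ span all symmetric matrices.
\item[(b)] The following map on real arrays $c_{kk'}=c_{k'k}$, $k\ne k'$, is onto $\R^L\times\R^d$:
\[
c\mapsto\Big(\big(\textstyle\sum_{k'\ne k}c_{kk'}\big)_k,\ \sum_{k<k'}c_{kk'}v_{kk'}\Big).
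\]
\item[(c)] There is $r^0\in(0,\infty)^L$, smooth in $\eta$, at which the map
\[
r\mapsto\sum_k\big(r_k,\ r_k\eta_k\otimes\eta_k,\ r_k\eta_k,\ r_k^2|\eta_k|^2\eta_k\big)\in\R\times\mathrm{Sym}_d\times\R^d\times\R^d
\]
takes the value $(1,I,0,0)$ and has surjective differential.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the $L\ge4d$ vectors $\pm e_i$, $\pm2e_i$ and $\pm e_i\pm e_j$ ($i<j$), with weights $1/L$. Rescale the vectors by a common factor so that the second component in (c) is $I$. Variations of $r$ that are even under $\eta\mapsto-\eta$ generate the first two components, and odd variations generate the last two. By the implicit function theorem, (c) holds on a nonempty open set. It remains to show that (a) and (b), which are open conditions, hold for generic $\eta$.

A nonzero quadratic form vanishes on at most two hyperplanes. By duality, (a) follows from pairwise independence.

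The dual form of (b) says that the relations $\varphi_k+\varphi_{k'}+c\cdot v_{kk'}=0$, $k\ne k'$, force $\varphi=0$ and $c=0$. These relations make $c$ orthogonal to $v_{12}+v_{34}-v_{13}-v_{24}$. If $\eta_2=2\eta_1+su$ with $u$ a unit vector orthogonal to $\eta_1$, this vector is $-u/s+O(1)$ as $s\to0$. Hence the determinant of the $d$ such vectors obtained from $d$ disjoint quadruples is a nonzero rational function of $\eta$. Where it does not vanish, $c=0$, and then $\varphi=0$.
\end{proof}

Cover $(0,1]\times\Sigma$ by \emph{cells}
\[
Q=\{|t-t_Q|<\mu(t_Q)^{-2},\ |x-x_Q|<\mu(t_Q)^{-1},\ t\le1\},
\]
each defined in one chart. Choosing the centers as a maximal separated set, we arrange that the concentric cells of half the radius cover, and that each cell meets boundedly many others. Choose nonnegative $\chi_Q\in\cS(1)$, compactly supported in $Q$, with $\sum\chi_Q^2=1$.

On $Q$, apply the Gram--Schmidt process to $dx^1,\dots,dx^d$ to get a $g$-orthonormal coframe. By \eqref{moll1}, its coordinate components are constant up to $\cS(\lambda)$. To each $Q$ we attach a separate index set $\cK_Q$ with $L$ elements and a family $(\eta_k)_{k\in\cK_Q}\in\mathcal U$. The coframe turns the $\eta_k$ into covector fields on $Q$. We write $\mathbf 1_k$ for the multi-index with a single entry $1$ at $k$.

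\begin{lemma}\label{lem-nonres}
Given $L_*$, the families can be chosen so that the following holds at each point, for the indices of all cells that contain the point. With a uniform $c>0$, we have $|\eta_k\wedge\eta_{k'}|\ge c$ for $k\ne k'$, and every integer multi-index $\nu$ with $0<|\nu|\le L_*$ satisfies
\begin{equation}\label{nonres}
\Big|\sum\nu_k\eta_k\Big|\ge c,\qquad
\Big|\sum\nu_k|\eta_k|^2-\big|\sum\nu_k\eta_k\big|^2\Big|\ge c\ \ \text{unless $\nu$ is some }\mathbf 1_k .
\end{equation}
The choice for $Q$ depends only on cells joined to $Q$ by a chain of bounded length.
\end{lemma}

\begin{proof}
Color the cells with boundedly many colors, so that intersecting cells have different colors, and treat one color at a time. Suppose we are treating $Q$. For each set of previously treated cells with a common point in $Q$, fix one such point. There we impose the inequalities that involve an index of $\cK_Q$. This is a bounded number of conditions. It suffices, because the quantities concerned vary by $O(\lambda)$ on the intersection of the cells.

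Each condition asks that a polynomial of degree at most two in $(\eta_k)_{k\in\cK_Q}$ be bounded away from zero. If a nonconstant coefficient of such a polynomial is bounded below, then its sublevel sets in $\mathcal U$ have uniformly small measure. This applies to the wedge products and to the first expression in \eqref{nonres}. It gives a margin $c_1$ for these, the same for all cells, outside a quarter of $\mathcal U$.

The quadratic part of the second expression has the integer coefficients $\nu_k-\nu_k^2$ and $-2\nu_k\nu_{k'}$. They all vanish only if $\nu$ restricts to some $\mathbf 1_k$ on $\cK_Q$. In that case the coefficient of $\eta_k$ is $-2\sum_{k'\notin\cK_Q}\nu_{k'}\eta_{k'}$, which has length at least $c_1$ unless $\nu=\mathbf 1_k$. We get a second uniform margin outside another quarter of $\mathcal U$.
\end{proof}

The number $L_*\ge6$ depends only on $d$ and $\gamma$, and is fixed in Section \ref{sec6}.

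\subsection{Profiles}

In Section \ref{sec3} we choose real phases $\phi_k$ on $Q$, for $k\in\cK_Q$, with
\begin{equation}\label{phases}
\xi_k:=N^{-1}d\phi_k=\eta_k+\cS(\lambda),\qquad\pa_t\phi_k\in\cS(N^2).
\end{equation}
Lemma \ref{lem-geo}(a), (b) and Lemma \ref{lem-nonres} then remain valid for the $\xi_k$, uniformly.

A \emph{profile} is a trigonometric polynomial $f=\sum_\nu f_\nu(t,x)e^{\ii\nu\cdot y}$ of bounded degree in auxiliary angles $y=(y_k)$. We require $f_\nu$ to be supported in $\operatorname{supp}\chi_Q$ whenever $\nu$ has a nonzero entry in $\cK_Q$. At each point only boundedly many angles occur. We write $f\in\cS(m)$ if all coefficients lie in $\cS(m)$. We let $\av f$ be the mean in $y$, and put $f'=f-\av f$. Define
\[
\sD_i=\sum_k\xi_{k,i}\pa_{y_k},\qquad D_i=\pa_i+N\sD_i,\qquad D_t=\pa_t+\sum_k(\pa_t\phi_k)\pa_{y_k}.
\]
The operators $D_i$ and $D_t$ are commuting derivations, and $\av{Df}=\pa\av f$. The function $f^\sharp=f|_{y=\phi}$ satisfies
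\begin{equation}\label{sharp}
\pa f^\sharp=(Df)^\sharp,\qquad|\pa^{(l)}f^\sharp|\lesssim_lmN^l\quad\text{if }f\in\cS(m).
\end{equation}
For profiles $F$ and $T$ we define $\cE(F,T)$ by \eqref{E}, with $D$ in place of $\pa$. Since $\cE$ is polynomial, this is again a profile, and $\cE(F,T)^\sharp=\cE(F^\sharp,T^\sharp)$.

\section{The principal perturbation}\label{sec3}

\subsection{Quasi-periodic waves on a plane}

In this subsection $(\xi_k)$ is a finite family in Euclidean $\R^d$ that satisfies \eqref{nonres}. The variables $z_k\in\mathbb C$ have arguments $y_k$, and $\rho_k=|z_k|^2$. For a complex function $Z(z)$ and frequencies $\omega_k$, put
\[
\sD_t=-\sum\omega_k\pa_{y_k},\qquad g^\flat=I+\operatorname{Re}(\sD Z\otimes\sD\bar Z),\qquad G^\flat=\sqrt{\det g^\flat}\,(g^\flat)^{-1}.
\]
The following is a Poincar\'e--Lindstedt expansion.

\begin{lemma}\label{lem-cell}
There are real polynomials $\omega_k(\rho)=|\xi_k|^2+O(\rho)$ and a polynomial $Z=\sum z_k+O(|z|^3)$ in $(z,\bar z)$ of degree five, such that $Z(e^{\ii s}z)=e^{\ii s}Z(z)$ and
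\begin{equation}\label{cell}
\ii\sD_tZ+\sD\cdot(G^\flat\sD Z)=O(|z|^7).
\end{equation}
The coefficients are smooth in $\xi$, and setting some $z_k=0$ gives the solution for the smaller family. The following means are smooth functions of $(\rho,\xi)$ for small $\rho$, and with $S=\sum\rho_k\xi_k\otimes\xi_k$ they satisfy
\begin{equation}\label{means}
\begin{aligned}
\varrho^\flat&:=\av{|Z|^2}=\textstyle\sum\rho_k+O(\rho^2),\\
a^\flat&:=\av{\textstyle\sqrt{\det g^\flat}}=1+\tfrac12\operatorname{tr}S+O(\rho^2),\\
\Theta^\flat&:=\av{G^\flat}+\tfrac12\av{[Z,\sD_tZ]}I=I-S+O(\rho^2),\\
p^\flat&:=\av{[Z,\sD Z]}=\textstyle\sum\rho_k\xi_k+O(\rho^2),\\
j^\flat&:=\av{[Z,G^\flat\sD Z]}=p^\flat+\tfrac12\textstyle\sum\rho_k^2|\xi_k|^2\xi_k-S\sum\rho_k\xi_k+O(\rho^3).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
If $Z$ has real coefficients and the stated equivariance, then so does the left side of \eqref{cell}. In particular, only odd degrees and nonzero harmonics occur. The linear part multiplies the harmonic $\nu$ by $\sum\nu_k|\xi_k|^2-|\sum\nu_k\xi_k|^2$.

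We remove the errors of degree three and then those of degree five. A monomial whose harmonic is not some $\mathbf 1_k$ is removed by changing $Z$. The other monomials are $z_k$ times a real monomial in $\rho$, and are removed by changing $\omega_k$.

The means are analytic in $(z,\bar z)$ and invariant under rotation of each $z_k$, so they are analytic in $\rho$. The first four expansions follow from
\[
G^\flat=I+\tfrac12|\sD Z|^2I-\operatorname{Re}(\sD Z\otimes\sD\bar Z)+O(|z|^4).
\]
This also gives $(G^\flat-I)\sD Z=-\frac12(\sD Z\cdot\sD Z)\sD\bar Z+O(|z|^5)$, where the dot product is complex bilinear. For $Z=\sum z_k$ we have
\[
\av{\bar Z\,(\sD Z\cdot\sD Z)\,\sD\bar Z}=\ii\sum_{k,k'}\rho_k\rho_{k'}(\xi_k\cdot\xi_{k'})(\xi_k+\xi_{k'})-\ii\sum_k\rho_k^2|\xi_k|^2\xi_k,
\]
which proves the last expansion.
\end{proof}

\subsection{Amplitudes and phases}

We apply Lemma \ref{lem-cell} at each $(t,x)$, in a $g$-orthonormal frame. Put $\bar\sigma(t)=2h/(d\cdot\mathcal A)$. This function is bounded above and below, and $|\pa_t^l\bar\sigma|\lesssim_ln^l$.

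\begin{lemma}\label{lem-amp}
There are phases satisfying \eqref{phases}, functions $r_k\in\cS(1)$ on $Q$ with $r_k\ge c>0$, and $\sigma(t)=\bar\sigma+\cS(\lambda)$ with the following properties. If $\rho_k=\ep^2\chi_Q^2r_k$ and $\kappa=\tk/(1-\ep^2\sigma)$, then
\begin{gather}
\varrho^\flat=\ep^2\bar\sigma,\qquad\kappa\sqrt g\,\Theta^\flat=\tT,\qquad p^\flat=j^\flat=0,\label{amp1}\\
\int_\Sigma a^\flat\sqrt g\,dx=\mathcal A-h\ep_{q+2}^2,\label{amp2}\\
-N^{-2}\pa_t\phi_k=\kappa\omega_k+\cS(\delta_0)\quad\text{on }Q.\label{amp3}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the amplitudes.} Regard $\sigma$ and $\xi$ as given. By \eqref{moll2}, we have $\tT=\tk\sqrt g\,(I+\ep^2E)$ with $E\in\cS(\lambda)$. Thus \eqref{amp1} is equivalent to
\[
\frac{\varrho^\flat}{\ep^2}=\bar\sigma,\qquad\frac{I-\Theta^\flat}{\ep^2}=\sigma I-(1-\ep^2\sigma)E,\qquad\frac{p^\flat}{\ep^2}=0,\qquad\frac{j^\flat-p^\flat}{\ep^4}=0 .
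\]
By \eqref{means}, the left sides are smooth in $(r,\chi,\xi,\ep^2)$ up to $\ep=0$. When $\ep=0$, $E=0$, $\sigma=\bar\sigma$ and $\xi=\eta$, a solution is given by $r=\bar\sigma r^0$ on each $\cK_Q$. The differential $B$ with respect to $r$ is uniformly surjective there, by Lemma \ref{lem-geo}(c) and because some $\chi_Q$ is bounded below.

These base points lie in a compact set. For nearby parameters, the implicit function theorem gives a unique solution $r=\bar\sigma r^0+B^T\upsilon$ with $\upsilon$ small, and its derivatives are uniformly bounded. The solution does not depend on the orthonormal frame. A cell with $\chi_Q=0$ has no effect on $\upsilon$, so the solution stays smooth where the set of cells changes.

\emph{Step 2: the function $\sigma$.} Let $\xi=\eta+\cS(\lambda)$ be given. By Step 1 and \eqref{means}, $a^\flat=1+\frac d2\ep^2\sigma+\cS(\lambda\ep^2)$. By \eqref{rel} and \eqref{moll2}, equation \eqref{amp2} takes the form $\sigma=\bar\sigma+\mathcal R(t,\sigma)$, where $\mathcal R$ and its $\sigma$-derivatives lie in $\cS(\lambda)$. It has a unique solution $\sigma=\bar\sigma+\cS(\lambda)$. By implicit differentiation, changing $\xi$ by $\cS(m)$, with $m\le\lambda$, changes $\sigma$ and $r$ by $\cS(m)$.

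\emph{Step 3: the phases.} Let $\bar\eta_k$ and $v_k$ be the coordinate components of $\eta_k$ and $2g^{-1}\eta_k$ at $(t_Q,x_Q)$. We take
\[
\phi_k=N\big(\bar\eta_k\cdot(x-x_Q)+\psi_k\big)-|\eta_k|^2\int_{t_Q}^tN^2\tk\,dt,\qquad\psi_k\in\cS(\lambda/\mu).
\]
Then \eqref{phases} holds, and $-N^{-2}\pa_t\phi_k=\tk|\eta_k|^2+\cS(\delta_0)$. So \eqref{amp3} asks that
\[
v_k\cdot\pa_x\psi_k=\mathcal F_k(\psi)+\cS(\delta_0),\qquad\mathcal F_k(\psi):=|\eta_k|^2-\frac{\omega_k}{1-\ep^2\sigma}+v_k\cdot\pa_x\psi_k,
\]
where $\sigma$ and $r$ are determined from $\psi$ by Steps 1 and 2.

We have $\omega_k=|\xi_k|^2+O(\rho)$ and $2g^{-1}\xi_k=v_k+\cS(\lambda)$. Hence $\mathcal F_k(0)\in\cS(\lambda)$, and changing $\psi$ by $\cS(m/\mu)$ changes $\mathcal F_k$ by $\cS(\lambda m)$. Integration along $v_k$, starting from the coordinate hyperplane through $x_Q$ orthogonal to $v_k$, is a right inverse $\mathcal I_k:\cS(m)\to\cS(m/\mu)$ of $v_k\cdot\pa_x$ on $Q$. Starting from $\psi=0$, iterate $\psi_k\mapsto\mathcal I_k\mathcal F_k(\psi)$. Each step improves the error by a factor $\lambda$, so $\lceil2/\gamma\rceil$ steps suffice.
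\end{proof}

Choose a unit normal field $u_Q\in\cS(1)$ on each cell, and put
\[
a_k=\ep\chi_Q\sqrt{r_k}\,u_Q,\qquad z_k=a_ke^{\ii y_k},\qquad W_1=\sum_kz_k .
\]
By equivariance, $Z(z)$ is a well-defined normal vector. The principal perturbation is the pair of profiles
\[
w^0=N^{-1}Z(z),\qquad T^0=\kappa\sqrt g\,G^\flat_6,
\]
where $G^\flat_6$ is the Taylor polynomial of degree six of $G^\flat$ in $(z,\bar z)$. When all angles are shifted by $\pi$, $w^0$ changes sign and $T^0$ is unchanged.

\begin{lemma}\label{lem-fast0}
We have $\cE(\tF+w^0,T^0)'\in\cS(N\ep\delta_0)$.
\end{lemma}

\begin{proof}
Every oscillating term contains $w^0$ or $T^0-\kappa\sqrt g\,g^{-1}$. Those in which $\pa_t\tF$ occurs, or in which a derivative falls on a coefficient, lie in $\cS(\mu\ep)=\cS(N\ep\delta_0)$. We make an error of the same size if we replace $\pa_t\phi_k$ by $-N^2\kappa\omega_k$ and $G^\flat_6$ by $G^\flat$.

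What remains is $N\kappa\sqrt g$ times the vector $\cE(F,G(dF))$ for the graph of $Z$, with phases $\xi_k\cdot x-\omega_kt$, over the frozen tangent plane. This vector is normal to the graph, and its vertical component is the left side of \eqref{cell}. It is therefore $O(|z|^7)$, and $\ep^7\le\ep\delta_0$.
\end{proof}

\section{Balance laws}\label{sec4}

A pair of profiles $(w,T)$, with $w$ normal and $T$ real symmetric, is called \emph{admissible} if
\[
N(w-w^0)\in\cS(\ep\delta_0),\qquad T-T^0\in\cS(\delta_0).
\]
Write $F=\tF+w$ and $\cE=\cE(F,T)$. An admissible pair satisfies
\begin{equation}\label{sizes}
\begin{gathered}
Nw=W_1+\cS(\ep^3),\qquad T=\kappa\sqrt g\,g^{-1}+\cS(\ep^2),\\
D_iw,\ N^{-1}D_tw\in\cS(\ep),\qquad(D_iw)^\top,\ \mu^{-1}(D_tw)^\top\in\cS(\ep\delta_0).
\end{gathered}
\end{equation}
The last bounds hold because only derivatives of the normal plane contribute to the tangential parts.

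A \emph{correction of size $\delta\le\delta_0$} is a change $(\dot w,\dot T)$ with $\dot w$ normal, $N\dot w\in\cS(\ep\delta)$ and $\dot T\in\cS(\delta)$. A dot will denote the resulting change of any quantity. Such a correction changes each of $w$, $Dw$, $(Dw)^\top$ and $T$ by at most $\delta$ times its bound. The same is then true of any monomial in these quantities.

\subsection{Averaged linear and angular momentum}

Let $\mathfrak g$ be the space of Killing fields $X(p)=X(0)+\Omega p$ of $\R^{d+2}$. Define the scalar $\Omega^\perp(t,x)$ by $(\Omega u)^\perp=\Omega^\perp Ju$ for normal $u$. Put $F_s=\tF+sw$ and $D_0=D_t$. For $0\le i\le d$ let
\[
\mathsf K^i(X)=\int_0^1\av{\det(X(F_s),D_0F_s,\dots,w,\dots,D_dF_s)}\,ds,
\]
where $w$ takes the place of $D_iF_s$. Since $\dv X=0$, we have
\[
\frac d{ds}\det(X(F_s),D_0F_s,\dots,D_dF_s)=\sum_{i=0}^dD_i\det(X(F_s),D_0F_s,\dots,w,\dots,D_dF_s).
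\]
Also $T^{ij}\,\Omega D_iF\cdot D_jF=0$. Hence
\begin{equation}\label{balance}
\av{X(F)\cdot\cE}=\dv\sJ(X)-\pa_t\sQ(X)-X(\tF)\cdot\mathcal B(\tF),
\end{equation}
where $\sQ=\mathsf K^0$ and $\sJ^i(X)=\av{T^{ij}X(F)\cdot D_jF}-\mathsf K^i(X)$.

Define the \emph{bending moment} and the \emph{action flux} by
\begin{equation}\label{Mj}
M^{ij}=\av{T^{ij}w}+\tfrac13\sqrt g\,g^{ij}\av{[w,D_tw]\,w},\qquad\bj^i=\av{T^{ij}[w,D_jw]}.
\end{equation}
Using $X(F_s)=X(\tF)+s\Omega w$, define $\bp$, $\mathbf s$, $\bn$ and $\mathbf r$ by
\begin{equation}\label{split}
\begin{aligned}
\sQ(X)&=\bp\cdot X(\tF)+\mathbf s(\Omega),\\
\sJ^i(X)&=\bn^i\cdot X(\tF)+\Omega M^{ij}\cdot\tF_j+\Omega^\perp\bj^i+\mathbf r^i(\Omega).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-exp}
For an admissible pair, $\bn\in\cS(1)$ and
\begin{align}
\bp&=-\sqrt g\,J\av w+\tfrac12\sqrt g\,g^{ij}\av{[w,D_iw]}\tF_j+\cS(\ep^2\delta_0/N),\label{p}\\
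(\bn^i)^\top&=\big(\av{T^{ij}}+\tfrac12\sqrt g\,g^{ij}\av{[w,D_tw]}\big)\tF_j+\cS(\ep\delta_0),\label{n}\\
\mathbf r&\in\cS(\ep^2\delta_0/N).\label{r}
\end{align}
A correction of size $\delta$ changes these three remainders by $\delta$ times their bounds, and it changes $\mathbf s$ by $\cS(\ep^2\delta N^{-2})$. Moreover, there are $\mathbf s_*$ and $\sJ_*$, independent of the pair, such that
\begin{equation}\label{s}
\mathbf s-\mathbf s_*\in\cS(\ep^2\delta_0N^{-2}),\qquad\pa_t\mathbf s_*=\dv\sJ_*,\qquad\sJ_*\in\cS(\ep^2\delta_0/N).
\end{equation}
\end{lemma}

\begin{proof}
Expand the determinants, splitting each $Dw$ into its normal and tangential parts. By \eqref{moll1} and \eqref{sizes}, every term of $\bp$, $\bn$ or $\mathbf r$ that contains $\pa_t\tF$ or some $(Dw)^\top$ has the size of the asserted remainder. In the other terms at most one $(Dw)^\perp$ can accompany $w$, because a determinant with three normal entries vanishes.

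For normal vectors $u,u'$ and any vector $V$, put $V^i=g^{ij}V\cdot\tF_j$. Then $\det(V,u,\tF_1,\dots,\tF_d)=-\sqrt g\,V\cdot Ju$, and
\[
\det(V,u,\tF_1,\dots,u',\dots,\tF_d)=\sqrt g\,V^i[u,u']\qquad(u'\text{ in place of }\tF_i).
\]
Taking $V=X(\tF)$ gives \eqref{p} and \eqref{n}. Taking $V=s\Omega w$ gives the cubic term of $M$. The rest of $M$, and $\bj$, come from $\av{T^{ij}\Omega w\cdot(\tF_j+(D_jw)^\perp)}$. This proves \eqref{r}. The assertions about corrections follow by estimating each monomial.

It remains to prove \eqref{s}, and we may take $w=w^0$. In
\[
\mathbf s(\Omega)=\int_0^1s\av{\det(\Omega w,w,D_1F_s,\dots,D_dF_s)}\,ds
\]
the cubic terms vanish by parity. The terms of higher degree contain some $(Dw)^\top$ and lie in $\cS(\ep^2\delta_0N^{-2})$. By \eqref{amp1}, the quadratic term is
\[
\mathbf s_*=-c(t)\sqrt g\,\Omega^\perp,\qquad c=\frac{\ep^2\bar\sigma}{2N^2},\qquad c'\in\cS(n\ep^2N^{-2}).
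\]
Now $\sqrt g\,\Omega^\perp dx$ is the pullback by $\tF$ of a constant $d$-form, namely the Hodge dual of $\Omega$ up to sign. It is therefore the exterior derivative of a form in $\cS(1)$. By Cartan's formula, its time derivative is the exterior derivative of a form that is linear in $\pa_t\tF$, and so lies in $\cS(\mu)$. This gives $\sJ_*\in\cS(\mu\ep^2N^{-2})$, as claimed.
\end{proof}

\subsection{Reduction of a flux}

For a quadruple $(\bn,M,\bj,\bp)$ with $M$ symmetric and normal-valued, put
\[
\mathcal L(\bn,M,\bj,\bp)(X)=\pa_i\big(\bn^i\cdot X(\tF)+\Omega M^{ij}\cdot\tF_j+\Omega^\perp\bj^i\big)-\pa_t\big(\bp\cdot X(\tF)\big).
\]
The next lemma uses Belinfante's symmetrization of a stress tensor \cite{Be}.

\begin{lemma}\label{lem-red}
Let $\sQ_1\in\cS(m)$ and $\sJ_1\in\cS(\mu^2m)$ be a function and a vector field with values in $\mathfrak g^*$. Then $\dv\sJ_1-\pa_t\sQ_1=\mathcal L(\bn_1,M_1,\bj_1,\bp_1)$, where
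\[
\bp_1\in\cS(m),\qquad M_1,\bj_1\in\cS(\mu^2m),\qquad\bn_1\in\cS(\mu^3m).
\]
The quadruple depends linearly on $(\sQ_1,\sJ_1)$ and locally in time.
\end{lemma}

\begin{proof}
The zero set of a nonzero Killing field lies in an affine subspace of dimension $d$, into which $\Sigma$ cannot be immersed. Hence $\int|X(\bar F)|^2dx$ is positive definite on $\mathfrak g$. By \eqref{A1}, the same holds uniformly for $\tF$. So there is $Y_t\in\mathfrak g$ such that $\bp_1=Y_t(\tF)$ satisfies $\int\bp_1\cdot X(\tF)\,dx=\int\sQ_1(X)\,dx$ for all $X$. Write $\sQ_1(X)-\bp_1\cdot X(\tF)$ as a divergence, and move its time derivative into $\sJ_1$. We may then assume $\sQ_1(X)=\bp_1\cdot X(\tF)$.

The matrix $\Omega$ is determined by the vectors $\Omega\tF_j$ and by $\Omega^\perp$. Therefore
\[
\sJ_1^i(X)=\bn^i\cdot X(\tF)+\Omega C^{ij}\cdot\tF_j+\Omega^\perp\bj_1^i
\]
with coefficients in $\cS(\mu^2m)$. We can take $(C^{ij})^\top=C^{ijl}\tF_l$ antisymmetric in $(j,l)$. Replace $C^{ijl}$ by $C^{ijl}-C^{jil}-C^{lij}$. The change is symmetric in $(j,l)$, so it does not affect $\sJ_1$, and the new tensor is antisymmetric in $(i,j)$.

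Thus $C^{ij}=M_1^{ij}+B^{ij}$, with $M_1$ symmetric and normal-valued and $B$ antisymmetric. The vector field
\[
\pa_j\big(B^{ij}\cdot X(\tF)\big)=\pa_jB^{ij}\cdot X(\tF)-\Omega B^{ij}\cdot\tF_j
\]
is divergence-free. Adding it to $\sJ_1$ gives the required form, with $\bn_1^i=\bn^i+\pa_jB^{ij}$.
\end{proof}

\subsection{The defects}

By the symmetry of $\tT$, identity \eqref{balance} can be written as
\[
\av{X(F)\cdot\cE}=\mathcal L(\bn-\tT d\tF,M,\bj,\bp)(X)+\big\{\dv\mathbf r(\Omega)-\pa_t\mathbf s(\Omega)+X(\tF)\cdot\cE(\tF,\tT)\big\}.
\]
The term in braces has the form required in Lemma \ref{lem-red}, with $m=\ep^2/(\mu N^2)$. For $\mathbf r$ and $\mathbf s$ this follows from \eqref{r}, \eqref{s} and $\delta_0\le\mu^{-1}$. The last summand lies in $\cS(N^{-3})\subset\cS(m)$. We write its part of zero spatial mean as a divergence, and its spatial mean as the derivative of its integral from time $0$. That integral lies in $\cS(N^{-3})$, because $N^{-3}$ increases with $t$.

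Let $(\bn_1,M_1,\bj_1,\bp_1)$ be the resulting quadruple. By Lemmas \ref{lem-exp} and \ref{lem-red} and the relation $\mu^2/N=\lambda$,
\begin{equation}\label{targets}
\begin{aligned}
\bn_1,\ NM_1,\ N\bj_1,\ N\bp_1&\in\cS(\ep^2\delta_0),\\
\dot\bn_1,\ N\dot M_1,\ N\dot\bj_1,\ N\dot\bp_1&\in\cS(\lambda\ep^2\delta)\quad\text{under a correction of size }\delta .
\end{aligned}
\end{equation}
Define the \emph{defects}
\[
\bn_\circ=\bn-\tT d\tF+\bn_1,\qquad M_\circ=M+M_1,\qquad\bj_\circ=\bj+\bj_1,\qquad\bp_\circ=\bp+\bp_1 .
\]
Write $(\bn_\circ^i)^\top=\bn_\circ^{ij}\tF_j$, and let $\Theta_\circ$ be the symmetric part of $\bn_\circ^{ij}$. We then have the exact identity
\begin{equation}\label{defect}
\av{X(F)\cdot\cE}=\mathcal L(\bn_\circ,M_\circ,\bj_\circ,\bp_\circ)(X)\qquad(X\in\mathfrak g).
\end{equation}
We say that an admissible pair has \emph{level $\delta$} if
\begin{equation}\label{level}
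N^{-1}\cE',\ \Theta_\circ,\ NM_\circ\in\cS(\ep\delta),\qquad N\bj_\circ,\ N\bp_\circ\in\cS(\ep^2\delta).
\end{equation}

\begin{lemma}\label{lem-start}
The pair $(w^0,T^0)$ has level $\delta_0$.
\end{lemma}

\begin{proof}
The bound for $\cE'$ is Lemma \ref{lem-fast0}. By parity, $M=0$ and $\av{w^0}=0$. Up to $\cS(\ep^2\delta_0)$, the vectors $N\bj$ and $N\bp$ equal $\kappa\sqrt g\,j^\flat$ and $\frac12\sqrt g\,p^\flat$. By \eqref{n} and \eqref{amp3}, the tangential components of $\bn$ equal $\kappa\sqrt g\,\Theta^\flat$ up to $\cS(\ep\delta_0)$. Now use \eqref{amp1} and \eqref{targets}.
\end{proof}

The level controls both the mean error and the total action source.

\begin{lemma}\label{lem-mean}
At level $\delta$ we have $\av\cE\in\cS(\mu\ep\delta)$ and $\av{[w,\cE']}\in\cS(\ep^3\delta)$.
\end{lemma}

\begin{proof}
Constant fields $X$ in \eqref{defect} give $\av\cE=\dv\bn_\circ-\pa_t\bp_\circ$. Take the scalar product of this with $X(\tF)$ and subtract it from \eqref{defect}. By \eqref{level}, for every $\Omega$,
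\begin{equation}\label{torque}
\av{\Omega w\cdot\cE'}+\Omega\av w\cdot\av\cE=\bn_\circ^i\cdot\Omega\tF_i+\cS(\ep\delta_0\delta).
\end{equation}
The first term lies in $\cS(\ep^2\delta)$. The numbers $\bn_\circ^i\cdot\Omega\tF_i$ determine the normal part of $\bn_\circ$ and the antisymmetric part of $\bn_\circ^{ij}$. Together with $\Theta_\circ$, they determine $\bn_\circ$.

Suppose $\bn_\circ\in\cS(m)$ with $m\ge\ep\delta$. Then $\av\cE\in\cS(\mu m)$, and \eqref{torque} gives $\bn_\circ\in\cS(\max\{\ep\delta,\delta_0m\})$. Starting with $m=1$, we obtain $\bn_\circ\in\cS(\ep\delta)$ after boundedly many steps. This proves the first assertion.

Since \eqref{torque} is linear in $\Omega$, we may substitute $\Omega=J(t,x)$. As $J\tF_i=0$, this gives $\av{[w,\cE']}\in\cS(\ep\delta_0\delta)$, which implies the second assertion.
\end{proof}

\section{Correction of the error}\label{sec5}

\subsection{Divergence-free tensions}

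The following lemma is the place where $d\ge2$ is essential.

\begin{lemma}\label{lem-control}
Let $f\in\cS(\ep\delta)$ be a normal profile with $\av{[W_1,f]}=0$. Let $R\in\cS(\ep\delta)$ be a symmetric normal-valued tensor, and let $Y\in\cS(\ep^2\delta)$ be a vector field on $\Sigma$. There is a real symmetric profile $\Gamma\in\cS(\delta)$ of degree at most two, with $\av\Gamma=0$ and $\sD_i\Gamma^{ij}=0$, such that
\[
(\Gamma^{ij}\sD_i\sD_jW_1)_{\mathbf 1_k}=f_{\mathbf 1_k}\ \text{ for all }k,\qquad\av{\Gamma W_1}=R,\qquad\av{[W_1,\Gamma^{ij}\sD_jW_1]}=Y^i .
\]
\end{lemma}

\begin{proof}
Take a partition of unity $\zeta_Q\in\cS(1)$ with $\chi_Q\ge c$ on $\operatorname{supp}\zeta_Q$. The problem is linear and pointwise in $(t,x)$, so we may multiply the data by $\zeta_Q$. We can thus assume $|a_k|\gtrsim\ep$ for $k\in\cK_Q$.

For $k\ne k'$ let $v=v_{kk'}$ be formed from $\xi_k$ and $\xi_{k'}$. For $s\in\mathbb C$ consider
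\begin{equation}\label{couple}
\Gamma=2\operatorname{Re}\big(se^{\ii(y_k-y_{k'})}\big)\,v\otimes v .
\end{equation}
It satisfies $\sD_i\Gamma^{ij}=0$, because $(\xi_k-\xi_{k'})(v)=0$. The only harmonics of $\Gamma^{ij}\sD_i\sD_jW_1$ of the prescribed type are $\mathbf 1_k$, with coefficient $-sa_{k'}$, and $\mathbf 1_{k'}$, with coefficient $-\bar sa_k$. With $c_{kk'}=s\bar a_ka_{k'}$, we also have
\[
\av{\Gamma W_1}=0,\qquad\av{[W_1,\Gamma\sD W_1]}=2\operatorname{Re}(c_{kk'})\,v .
\]
In particular, subtracting the effect of \eqref{couple} from $f$ preserves the hypothesis $\operatorname{Im}\sum\bar a_kf_{\mathbf 1_k}=0$.

Fix $k'\in\cK_Q$. For each $k\notin\cK_Q$, use \eqref{couple} with $s=-f_{\mathbf 1_k}/a_{k'}$. This coefficient has the support required of a profile. We are reduced to the case in which $f_{\mathbf 1_k}=0$ for $k\notin\cK_Q$. Using pairs within $\cK_Q$, and putting $c_{k'k}=\bar c_{kk'}$, we must solve
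\[
-\sum_{k'\ne k}c_{kk'}=\bar a_kf_{\mathbf 1_k},\qquad2\sum_{k<k'}\operatorname{Re}(c_{kk'})v_{kk'}=Y .
\]
The real parts are supplied by Lemma \ref{lem-geo}(b). The imaginary parts form an antisymmetric array with prescribed row sums. Such an array exists because these sums add up to zero. We obtain $c_{kk'}\in\cS(\ep^2\delta)$, and hence $s\in\cS(\delta)$.

Finally, by Lemma \ref{lem-geo}(a) we can write $R=\sum_{k\in\cK_Q}R_ka_k$, with complex symmetric $R_k\in\cS(\delta)$ such that $R_k\xi_k=0$. The tension $2\operatorname{Re}\sum R_ke^{-\ii y_k}$ is divergence-free and has $\av{\Gamma W_1}=R$. By parity it does not contribute to the other two conditions.
\end{proof}

\subsection{Improvement of the level}

\begin{lemma}\label{lem-step}
An admissible pair of level $\delta\le\delta_0$ has a correction of size $\delta$ after which its level is $\lambda\delta$, provided $L_*\ge\deg\cE$. The correction has degree at most $\max\{3,\deg\cE\}$.
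\end{lemma}

\begin{proof}
We take $\dot w=N^{-1}U$ and $\dot T=\Gamma+\tau$, where $U$ is normal and
\[
U,\tau\in\cS(\ep\delta),\qquad\av U\in\cS(\ep^2\delta),\qquad\Gamma\in\cS(\delta),\qquad\av\Gamma=0,\qquad\sD_i\Gamma^{ij}=0 .
\]
Let $\mathcal P$ act on normal profiles by multiplying the harmonic $\nu$ by
\[
\kappa\sqrt g\,\Big(\sum\nu_k|\xi_k|^2-\big|\sum\nu_k\xi_k\big|^2\Big).
\]
By \eqref{amp3}, $-N^{-2}\pa_t\phi_k=\kappa|\xi_k|^2+\cS(\ep^2)$. Inserting \eqref{sizes} into \eqref{E} and using $\delta_0\le\ep^3$, we obtain
\begin{equation}\label{lin1}
N^{-1}\dot\cE=\mathcal PU+\Gamma^{ij}\sD_i\sD_jW_1+(\sD_i\tau^{ij})\tF_j+\cS(\ep^2\delta).
\end{equation}
Indeed, every omitted term containing $U$ or $\tau$ has an extra factor of size at most $\ep$. For $\Gamma$, the divergence condition gives $D_i(\Gamma^{ij}D_jF)=(\pa_i\Gamma^{ij})D_jF+\Gamma^{ij}D_iD_jF$, and $N^{-1}D_iD_jF=\sD_i\sD_jW_1+\cS(\ep^3)$.

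Put $P_i=\av{[U,\sD_iW_1]}=\av{[W_1,\sD_iU]}$. From \eqref{Mj}, Lemma \ref{lem-exp} and \eqref{targets} we get
\begin{equation}\label{lin2}
\begin{aligned}
\dot\Theta_\circ&=\av\tau+\cS(\ep^2\delta),\\
N\dot M_\circ&=\av{\Gamma W_1}+\cS(\ep^2\delta),\\
N\dot\bp_\circ&=\sqrt g\,\big(-J\av U+g^{ij}P_i\tF_j\big)+\cS(\lambda\ep^2\delta),\\
N\dot\bj_\circ^i&=2\kappa\sqrt g\,g^{ij}P_j+\av{[W_1,\Gamma^{ij}\sD_jW_1]}+\cS(\lambda\ep^2\delta).
\end{aligned}
\end{equation}
Since $\ep\le\lambda$, all remainders in \eqref{lin1} and \eqref{lin2} are acceptable at level $\lambda\delta$. We now choose the main terms to cancel the quantities in \eqref{level}.

\emph{The tangential error and $\Theta_\circ$.} Set $\av\tau=-\Theta_\circ$. For $\xi\ne0$, the map $\tau\mapsto\tau\xi$ from symmetric tensors to vectors is onto. By the first inequality in \eqref{nonres}, we can therefore choose $\tau'$ with $(\sD_i\tau^{ij})\tF_j=-N^{-1}(\cE')^\top$.

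\emph{The momentum.} Choose $\av U$ to cancel the normal part of $\bp_\circ$. Set $U_{\mathbf 1_k}=\xi_k(V)a_k$ for a real vector field $V$. These harmonics lie in the kernel of $\mathcal P$, and they alone determine $P=\sum|a_k|^2\xi_k(V)\xi_k$. Since $\sum|a_k|^2\xi_k\otimes\xi_k\gtrsim\ep^2g$, some $V\in\cS(\delta)$ cancels the tangential part of $\bp_\circ$.

\emph{The resonant error, $M_\circ$ and $\bj_\circ$.} Let $f=-N^{-1}(\cE')^\perp$. By Lemma \ref{lem-mean} and \eqref{sizes}, $\av{[W_1,f]}\in\cS(\ep^3\delta)$. Subtract from $f$ the profile
\[
\frac{\av{[W_1,f]}}{\av{|W_1|^2}}\,JW_1\in\cS(\ep^2\delta),
\]
which is an acceptable error. Now $\av{[W_1,f]}=0$. Let $\Gamma$ be given by Lemma \ref{lem-control}, with $R=-NM_\circ$ and $Y=-N\bj_\circ-2\kappa\sqrt g\,g^{-1}P$.

\emph{The nonresonant error.} The profile $f-\Gamma^{ij}\sD_i\sD_jW_1$ has no harmonic $\mathbf 1_k$. Its mean is zero because $\Gamma$ is divergence-free. By the second inequality in \eqref{nonres}, we can choose the remaining harmonics of $U$ so that $\mathcal PU$ equals this profile.
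\end{proof}

\section{Non-uniqueness in H\"older spaces}\label{sec6}

\subsection{Proof of Proposition \ref{prop}}

Start from Lemma \ref{lem-start} and apply Lemma \ref{lem-step} $\lceil20/\gamma\rceil$ times. Since $\cE$ is a polynomial of degree $d+1$, the degrees of all profiles that occur are bounded in terms of $d$ and $\gamma$ alone. We take this bound as $L_*$. The final pair $(w,T)$ is admissible and has level $n^{-20}$. By Lemma \ref{lem-mean}, its full error lies in $\cS(Nn^{-20})$. Define
\[
F_{q+1}=\tF+w^\sharp,\qquad T_{q+1}=T^\sharp,\qquad\kappa_{q+1}=\kappa .
\]
Then \eqref{A4} holds at stage $q+1$, because $b+3b^2<20$.

By \eqref{sharp}, $|\pa^{(l)}w^\sharp|\lesssim_l\ep N^{l-1}$ and $|\pa^{(l)}T^\sharp|\lesssim_lN^l$. Moreover $\kappa\in\cS(1)$, and $\kappa-\tk$ is positive and comparable to $\ep^2$. Together with Lemma \ref{lem-moll} and interpolation, these bounds give \eqref{A1}, \eqref{A2} and \eqref{incr} for large $\Lambda$.

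We turn to \eqref{A3}. Admissibility gives
\[
dF_{q+1}=d\tF+(\sD Z)^\sharp+O(\delta_0),\qquad T_{q+1}=\kappa\sqrt g\,(G^\flat)^\sharp+O(\delta_0).
\]
Since $\sD Z$ is normal, $G(d\tF+\sD Z)=\sqrt g\,G^\flat$. Hence $T_{q+1}-\kappa G(dF_{q+1})=O(\delta_0)$. In the same way,
\[
A(F_{q+1})=\int\big(\sqrt{\det g^\flat}\big)^\sharp\sqrt g\,dx+O(\delta_0).
\]
Replace $\sqrt{\det g^\flat}$ by its Taylor polynomial of degree six, and integrate each nonzero harmonic by parts once. By \eqref{nonres} this gains a factor $\mu/N$. By \eqref{amp2},
\[
A(F_{q+1})=\int a^\flat\sqrt g\,dx+O(\delta_0)=\mathcal A-h\ep_{q+2}^2+O(\delta_0).
\]
As $\delta_0=n^{-1-4\gamma}$ and $\ep_{q+2}^2N^{-\gamma}=n^{-1-b\gamma}$ with $b<4$, this proves \eqref{A3}.

Finally, the mollifier and the time integral in Section \ref{sec4} use only earlier times. The wave vectors and phases use a time interval of length $O(\mu^{-2})$ around $t$. All other operations are local in time, and the cells and cutoffs do not depend on $h$. If we make the same choices whenever the relevant data agree, we obtain the stated dependence. \qed

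\subsection{Proof of Theorem \ref{thm1}}

Apply Proposition \ref{prop} for all $q$. By \eqref{incr}, each $F_q$ extends to an element of $C([0,1];C^{1,\beta})$ with $F_q(0)=\bar F(0)$. The sequence converges in this space to a family of immersions $F$ with
\[
\|F(t)-\bar F(t)\|_{C^{1,\beta}}\lesssim(t/\Lambda)^{\alpha-\beta}.
\]
The functions $\kappa_q$ converge uniformly to a continuous $\kappa_\infty$ with $1\le\kappa_\infty\le1+\Lambda^{-\alpha}$. By \eqref{A3}, $T_q\to\kappa_\infty G(dF)$ uniformly, and $A(F(t))=\mathcal A(t)$.

Integrate \eqref{weakT} in time and pass to the limit, using \eqref{A4}. We obtain \eqref{weak} with its right side multiplied by $\kappa_\infty$. Thus $F$ is a weak solution in the time variable
\[
t'=\int_0^t\kappa_\infty,\qquad t\le t'\le(1+\Lambda^{-\alpha})t .
\]
We restrict it to $t'\in[0,1]$. For large $\Lambda$ it satisfies (i).

It remains to choose $h$. Let $\zeta$ be smooth and positive on $[0,1]$, and equal to $t^{-1/b}$ on $[1/4,1]$. Let $\varphi$ be smooth, zero on $[0,1/2]$ and strictly increasing on $[1/2,1]$, with $\varphi(9/10)=3/4$ and $\varphi(1)=1$. Put
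\[
h_m=\zeta\,(2-c_m\varphi),\qquad c_0=0,\qquad c_m=2^{-m}\quad(m\ge1).
\]
One value of $\Lambda$ serves for all $m$. Let $F^{(m)}$ be the corresponding solutions. Since $\ep_1^2=(t/\Lambda)^{1/b}$, their areas are
\[
A(\bar F)+\Lambda^{-1/b}\big(2-c_m\varphi(t)\big)\qquad\text{for }t\ge1/4 .
\]
The $h_m$ agree on $[0,1/2]$, and $\sum_q\sup_tN_q^{-1}$ is small. By the last statement of Proposition \ref{prop}, the solutions and their time changes agree for $t\le2/5$, hence for $t'\le1/3$.

For large $\Lambda$, the conditions $t'\ge1/3$, $t'\ge2/3$ and $t'=1$ imply $t\ge1/4$, $t\ge1/2$ and $t\ge9/10$, respectively. This gives (ii), (iii) and the strict decrease in (iv). At $t'=1$ the number $c_m\varphi(t)$ lies in $[\frac34c_m,c_m]$. These sets are disjoint, which completes the proof of (iv). \qed

\subsection{Proof of Corollary \ref{cor1}}

We use the local existence theorem of \cite{SS,So}: for $d\ge2$, every smooth immersion of a closed oriented $d$-manifold into $\R^{d+2}$ is the initial datum of a smooth solution $\bar F$ of \eqref{smcf} on some interval $[0,t_*]$. Theorem \ref{thm1} then gives the first assertion.

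For the second, take $t_*$ and $\varepsilon$ so small that the common value $F^{(m)}(t_*/3)$ lies in the given neighborhood of $F_{\rm in}$. Restrict the solutions to $[t_*/3,t_*]$ and use (iii) and (iv). \qed

\appendix
\section{Conservation of area}

We prove Theorem \ref{thm2}. As in \cite{CET}, we estimate the flux of a regularized energy. We regularize in the ambient space, which preserves the Euclidean symmetry.

Let $\Sigma_t=F(t,\Sigma)$. For $x\in\Sigma_t$, let $\tau_x$ be the unit tangent $d$-vector and $\Pi_x$ the normal projection. Let $J_x$ be the normal rotation, extended by zero. By compactness, the embeddings $F(t)$ are uniformly bi-Lipschitz. Hence, with $r=x-y$ and $C_t=C\|F(t)\|_{C^{1,\beta}}$,
\begin{equation}\label{hold}
|J_x-J_y|\le C_t|r|^\beta,\qquad|\Pi_xr|+|\Pi_yr|\le C_t|r|^{1+\beta}.
\end{equation}

Let $\Psi$ be a radial test function on $\R^{d+2}$, supported in the unit ball, whose integral over a $d$-plane through the origin is one. Put $\Psi_\ell=\ell^{-d}\Psi(\cdot/\ell)$ and
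\[
A_\ell(t)=\iint_{\Sigma_t\times\Sigma_t}\Psi_\ell(x-y)\,\tau_x\cdot\tau_y .
\]
Since $\Sigma_t$ is an embedded $C^1$ submanifold, $A_\ell(t)\to A(F(t))$ for every $t$ as $\ell\to0$.

The quantity $A_\ell$ is a symmetric quadratic form, with smooth kernel, in the current $\Sigma_t$. By \eqref{weak}, this current is a $C^1$ function of $t$ with values in distributions. Thus $A_\ell'$ is twice the right side of \eqref{weak} for the form $\omega=\int\Psi_\ell(\cdot-y)\tau_y^*$, where $\tau_y^*$ is dual to $\tau_y$. The corresponding vector field is
\[
X=-\int_{\Sigma_t}J_y\nabla\Psi_\ell(\cdot-y).
\]
Since $\dv X=0$, its tangential divergence is $-\operatorname{tr}(\Pi_x\nabla X)$.

Write $\nabla^2\Psi_\ell=k_1I+k_2\,r\otimes r$, where $k_2$ is radial and $|k_2|\lesssim\ell^{-d-4}1_{|r|\le\ell}$. The term $k_1I$ does not contribute, because $\operatorname{tr}(\Pi_xJ_y)=0$. Symmetrizing in $x$ and $y$, we obtain
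\[
A_\ell'=-2\iint k_2\,\Pi_xr\cdot J_yr=-\iint k_2\,\Pi_xr\cdot(J_y-J_x)\Pi_yr .
\]

We claim that $|\Pi_x(J_y-J_x)\Pi_y|\lesssim|J_y-J_x|^2$. As a smooth function of the oriented normal plane at $y$, the matrix on the left vanishes when the two planes agree. Its derivative there along an infinitesimal rotation $\Omega$ is $\Pi_x(\Omega J_x-J_x\Omega)\Pi_x$. This is zero, because rotations of a plane commute, and the claim follows.

Together with \eqref{hold}, the claim gives
\[
|A_\ell'(t)|\lesssim\ell^{-d-4}\cdot\ell^d\cdot C_t^4\ell^{2+4\beta}=C_t^4\,\ell^{4\beta-2}.
\]
Since $C_t\in L^4(0,t_*)$ and $\beta>1/2$, integrating in time and letting $\ell\to0$ proves Theorem \ref{thm2}. \qed

\end{document}
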